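# A Short Proof of the Face Type Criterion for Unique Fréchet Means in Polytope Norms

Claude

*Autonomous unpublished manuscript*

## Abstract

When the unit ball of a norm is a polytope, a sample can have many Fréchet means. Talbut, McCormack and Monod classify samples by a tuple of faces of the ball, called the face type. Their main theorem determines which face types occur with positive probability and which force a unique mean. We give a short, self-contained proof of this theorem. The samples of a given type form a convex cone, and we find the linear equations of this cone by a single perturbation. We also lower their bound on the sample threshold for uniqueness in $\mathbb R^k$ from $k+1$ to $k$ for $k\ge3$, which is best possible.

**Keywords:** Fréchet means, polytope norm, polar face, face type, uniqueness.

## 1 Introduction

The $\ell_1$, $\ell_\infty$ and tropical norms are natural ways to compare data with combinatorial structure, such as graphs and phylogenetic trees. All three have a polytope as their unit ball. Such data can be averaged by least squares, but the flat faces of the ball may prevent the average from being a single point.

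**Definition 1.1 (Fréchet Mean Set).** For a sample $x=(x_1,\dots,x_n)$ in $(\mathbb R^k,\|\cdot\|)$, put
$$f_n(\theta)=\frac1n\sum_{i\le n}\|x_i-\theta\|^2,\qquad M(x)=\operatorname*{argmin}_{\theta\in\mathbb R^k}f_n(\theta).$$
The points of $M(x)$ are the *Fréchet means* of $x$. Since $f_n$ is convex and coercive, $M(x)$ is non-empty and convex.

Fréchet means are unique in complete spaces of non-positive curvature [8], but polytope norms fall outside that theory. Ferry, Lin, Améndola, Monod and Yoshida [4] describe the tropical Fréchet mean set as an intersection of balls. Dual descriptions of the solutions to the related Fermat–Weber problem go back to Durier and Michelot [3], and faces of the polar ball also govern uniqueness in penalised regression [7].

Talbut, McCormack and Monod [9] ask how large a random sample must be for its mean to be unique with positive probability. Their main theorem [9, §5.3], which is Theorem 4.4 below, turns this into a question about faces of the polar ball. Their proof, the only one we know, lifts the problem to $\mathbb R^{k(n+1)}$ and compares two lifted events through three technical lemmas. It then finds the dimension of a projection using a rank computation, a formula of Balas and Oosten [1], and a Cayley polytope.

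Our proof rests on two observations. First, the tangent cone of $M(x)$ gives an exact parametrisation of the samples of a given type by vectors that sum to zero. Second, any linear equation satisfied by all these samples is itself an allowed perturbation of those vectors. Making that perturbation produces a vanishing sum of squares, which identifies the equation.

Section 2 lists the textbook facts that we use. Section 3 describes the mean set near one of its points, and Section 4 proves the theorem. In Section 5 we deduce that the sample threshold lies between $3$ and $\max\{k,3\}$, which answers a question from [9, §8.1]. No result of [9] is assumed.

**Notation.** Throughout, $n,k\ge2$. We write relint, cl, aff and conv for relative interior, closure, affine hull and convex hull, and $\mathcal L$ for Lebesgue measure on $\mathbb R^{nk}$. A vector $c$ is identified with the functional $z\mapsto c\cdot z$. A cone is a set closed under positive scaling. Random samples are i.i.d. with an everywhere positive density, so an event has positive probability exactly when it has positive Lebesgue measure.

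## 2 Polytope Geometry

This section fixes notation and recalls standard material from [10, Chapter 2] and [6].

### 2.1 Polar Faces

Let $B=-B$ be a full-dimensional polytope in $\mathbb R^k$ with polar $B^\Delta$. Its norm is $\|z\|=\max_a a\cdot z$, where $a$ runs over the vertices of $B^\Delta$. A face is *proper* if it is neither empty nor the whole polytope. Polarity matches the proper faces $F$ of $B$ with the proper faces
$$G=F^\Diamond=\{g\in B^\Delta: g\cdot u=1\text{ for all }u\in F\}$$
of $B^\Delta$. Let $L$ be the linear space parallel to $\operatorname{aff}G$, and set
$$C=\mathbb R_{>0}\operatorname{relint}F,\qquad K=\mathbb R_{>0}\operatorname{relint}G.$$
Since $0\notin\operatorname{aff}G$, the cone $K$ is open in $\operatorname{span}G$.

The cones $C$ partition $\mathbb R^k\setminus\{0\}$. For $z\in C$, the vertices $a$ attaining $\|z\|$ are exactly the vertices of $G$, so
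$$\|z+v\|=\|z\|+\max_{g\in G}g\cdot v\qquad\text{for all sufficiently small }v.\tag{1}$$
Also $\operatorname{aff}F=\{z:g\cdot z=1\text{ for all }g\in G\}$, and therefore
$$c\text{ is constant on }F\iff c\in\operatorname{span}G,\qquad\quad c\text{ vanishes on }F\iff c\in L.\tag{2}$$

Given proper faces $F_1,\dots,F_n$, we denote the corresponding objects by $G_i,L_i,C_i,K_i$, and we put $P=\operatorname{conv}\bigcup_iG_i$.

### 2.2 Relative Interiors

For a non-empty convex set $Q$, we use the following facts [6, Theorems 6.1, 6.9, 11.3, 18.1 and Corollaries 6.6.1–2].

- **(R1)** If $p\in Q$ and $q\in\operatorname{relint}Q$, then $(1-t)p+tq\in\operatorname{relint}Q$ for $0<t\le1$.
- **(R2)** For $d_i>0$ we have $\operatorname{relint}\sum_id_iG_i=\sum_id_i\operatorname{relint}G_i$. The union of these sets, over positive $d_i$ with sum $1$, is $\operatorname{relint}P$.
- **(R3)** $0\in\operatorname{relint}Q$ if and only if every linear functional that is non-positive on $Q$ vanishes on $Q$.
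- **(R4)** If $Q\subseteq B$, then any face of $B$ that meets $\operatorname{relint}Q$ contains $Q$.

Finally, a convex set has a null boundary, and it has positive measure exactly when it is full-dimensional.

## 3 Fréchet Means on Polytope Normed Spaces

In this section we describe the mean set, first globally and then locally. The global description is known, from [4] in the tropical case and [9, §3] in general. We include its proof for completeness.

**Lemma 3.1.** *All Fréchet means of $x$ have the same distance $d_i$ from $x_i$, and $M(x)=\bigcap_i(x_i-d_iB)$.*

*Proof.* If two means have distances $d_i$ and $d_i'$ from $x_i$, then the squared distance from their midpoint to $x_i$ is at most
$$\Big(\frac{d_i+d_i'}2\Big)^2\le\frac{d_i^2+d_i'^2}2 .$$
Minimality forces equality for every $i$, so $d_i=d_i'$. Conversely, any point within distance $d_i$ of every $x_i$ minimises $f_n$. ∎

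**Lemma 3.2.** *Suppose $x_i-\theta\in C_i$ for all $i$, and put $d_i=\|x_i-\theta\|$. Then $\theta\in\operatorname{relint}M(x)$ if and only if*
$$0\in\textstyle\sum_id_iG_i\qquad\text{and}\qquad0\in\operatorname{relint}P.$$
*In that case $\dim M(x)=k-\dim P$.*

*Proof.* By (1), the derivative of $\frac n2f_n$ at $\theta$ in the direction $-v$ is $\sum_id_i\max_{g\in G_i}g\cdot v$. This is the maximum of $v$ on the polytope $\sum_id_iG_i$. By convexity, $\theta$ is a mean exactly when this maximum is non-negative for every $v$, that is, when $0\in\sum_id_iG_i$.

Suppose $\theta$ is a mean. By Lemma 3.1, $\theta-v$ is a mean exactly when $\|x_i-\theta+v\|\le d_i$ for all $i$. So by (1), $M(x)$ agrees near $\theta$ with $\theta-T$, where
$$T=\{v:g\cdot v\le0\text{ for all }g\in P\}.$$
The origin is in the relative interior of the convex cone $T$ exactly when $T$ is a linear space, that is, when $T=P^\perp$. By (R3), this means $0\in\operatorname{relint}P$. In that case $\dim M(x)=\dim P^\perp=k-\dim P$. ∎

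## 4 Face Types of Positive Probability

We now recall the definitions of [9, §5] and prove the main theorem.

### 4.1 Face Types

**Definition 4.1 (Face Type).** Suppose no $x_i$ lies in $M(x)$, so that the distances $d_i$ of Lemma 3.1 are positive. The *face type* of $x$ is the least tuple of faces $(F_1,\dots,F_n)$ of $B$, under coordinatewise inclusion, such that $M(x)=\bigcap_i(x_i-d_iF_i)$.

The next lemma, also found in [9, §5.1], reads the face type off a single mean.

**Lemma 4.2.** *This least tuple exists. For any $\theta\in\operatorname{relint}M(x)$, it is the tuple of proper faces determined by $x_i-\theta\in C_i$.*

*Proof.* By Lemma 3.1, a tuple $(F_i')$ satisfies $M(x)=\bigcap_i(x_i-d_iF_i')$ exactly when $(x_i-M(x))/d_i\subseteq F_i'$ for each $i$. By (R4), this just says that $F_i'$ contains the unit vector $(x_i-\theta)/d_i$. The least face containing this vector is the one that has it in its relative interior. ∎

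### 4.2 Type Events

**Definition 4.3 (Type Event, Zero Subgradient Event).** Fix proper faces $F_1,\dots,F_n$. The *type event* $U\subseteq\mathbb R^{nk}$ is the set of samples with this face type. The *projected zero subgradient event* $V\subseteq\mathbb R^{nk}$ is the set of samples $x$ for which some $\theta$ satisfies
$$x_i-\theta\in C_i\ \text{ for all }i,\qquad0\in\operatorname{relint}\textstyle\sum_i\|x_i-\theta\|\,G_i.$$

### 4.3 Polytope Conditions for Positive Probability and Uniqueness

**Theorem 4.4 (Talbut–McCormack–Monod).** *For any proper faces $F_1,\dots,F_n$ we have $\mathcal L(U)=\mathcal L(V)$. The event $U$ has positive probability if and only if*
$$0\in\operatorname{relint}\operatorname{conv}\textstyle\bigcup_iG_i\tag{3}$$
*and*
$$\textstyle\sum_i\dim G_i=\dim\sum_i\operatorname{aff}G_i.\tag{4}$$
*A sample in $U$ has a unique Fréchet mean if and only if*
$$\dim\operatorname{conv}\textstyle\bigcup_iG_i=k.\tag{5}$$

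Condition (4) says that the spaces $L_1,\dots,L_n$ are linearly independent. A small example shows why this matters.

**Example 4.5.** In the $\ell_\infty$ plane, take $F_1=-F_2=\{(1,1)\}$. Then $G_1=-G_2=\operatorname{conv}\{e_1,e_2\}$, so (3) and (5) hold. However, $L_1$ and $L_2$ are both spanned by $c=(1,-1)$. This dependence gives an equation $c\cdot x_1-c\cdot x_2=0$ that holds on $U$, so $U$ is null.

The proof needs two lemmas. The first compares $U$ with $V$, and the second shows that every linear equation arises as in the example.

**Lemma 4.6.** *If (3) fails, then $U=V=\emptyset$. If (3) holds, then $U$ and $V$ are non-empty convex cones and $V\subseteq U\subseteq\operatorname{cl}V$.*

*Proof.* By (R2), $V$ consists of the samples
$$x_i=\theta+d_iu_i,\quad\text{where }\ \theta\in\mathbb R^k,\ \ d_i>0,\ \ u_i\in\operatorname{relint}F_i,\ \text{ and }\ \textstyle\sum_id_ig_i=0\ \text{ for some }g_i\in\operatorname{relint}G_i.\tag{6}$$
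Also by (R2), such $d_i$ and $g_i$ exist exactly when (3) holds. By Lemmas 3.2 and 4.2, $U$ is empty if (3) fails. If (3) holds, the same lemmas show that $U$ is given by (6) with $g_i\in\operatorname{relint}G_i$ relaxed to $g_i\in G_i$.

Assume (3). Then $U$ and $V$ are cones with $\emptyset\ne V\subseteq U$. When two representations (6) are added, the $\theta$ and $d_i$ add, while the $u_i$ and $g_i$ are replaced by weighted averages. Hence (R1) gives $U+U\subseteq U$ and $U+V\subseteq V$, so both cones are convex. For $x\in U$ and $x'\in V$, the points $x+tx'$ with $t>0$ lie in $V$, and they tend to $x$ as $t\to0$. ∎

**Lemma 4.7.** *If (3) holds, then*
$$V^\perp=\{(c_1,\dots,c_n)\in L_1\times\dots\times L_n:\ c_1+\dots+c_n=0\}.$$

*Proof.* Call $y\in K_1\times\dots\times K_n$ *balanced* if $\sum_iy_i=0$. The balanced tuples are the tuples $y_i=d_ig_i$ in (6), so at least one exists. Note that $y_i\cdot u_i=d_i>0$ for every $u_i\in F_i$. Thus $c\in V^\perp$ if and only if
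$$\Big(\sum_ic_i\Big)\cdot\theta+\sum_i(y_i\cdot u_i)(c_i\cdot u_i)=0\tag{7}$$
for all $\theta\in\mathbb R^k$, all $u_i\in\operatorname{relint}F_i$ and all balanced $y$. By (2), this holds when $\sum_ic_i=0$ and $c_i\in L_i$.

Conversely, assume (7), and vary its three parameters in turn.

1. Varying $\theta$ gives $\sum_ic_i=0$.
2. Varying one $u_i$ leaves the positive factor $y_i\cdot u_i$ unchanged. So $c_i$ is constant on $F_i$, and $c_i\in\operatorname{span}G_i$ by (2).
3. Since $K_i$ is open in $\operatorname{span}G_i$, steps 1 and 2 show that $y+tc$ is balanced for small $t>0$. Subtracting (7) for $y$ from (7) for $y+tc$ gives
$$t\sum_i(c_i\cdot u_i)^2=0.$$

Hence each $c_i$ vanishes on $F_i$, and $c_i\in L_i$ by (2). ∎

*Proof of Theorem 4.4.* By Lemma 4.6, $U$ and $V$ are convex, hence measurable, and they differ only within the null boundary of $V$. So $\mathcal L(U)=\mathcal L(V)$.

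If (3) fails, then $U$ is empty. If (3) holds, Lemma 4.7 identifies $V^\perp$ with the kernel of the summation map $L_1\times\dots\times L_n\to\sum_iL_i$. The affine hull of a non-empty cone is its span, so
$$\dim U=\dim V=nk-\textstyle\sum_i\dim G_i+\dim\sum_i\operatorname{aff}G_i.$$
The convex set $U$ has positive measure exactly when this equals $nk$, which is (4).

Finally, Lemmas 3.2 and 4.2 give $\dim M(x)=k-\dim P$ for $x\in U$. So the mean is unique exactly when (5) holds. ∎

## 5 Bounding the Uniqueness Sample Threshold

This section applies the theorem to sample sizes. Call a list $G_1,\dots,G_n$ of proper faces of $B^\Delta$ *admissible* if the $L_i$ are linearly independent and $0$ is an interior point of $P$. This is the conjunction of (3), (4) and (5). The following consequence is drawn in [9, §5], and the first step of its proof is taken from there.

**Corollary 5.1.** *A sample of size $n\ge2$ has a unique Fréchet mean with positive probability if and only if there is an admissible list of length $n$. If this holds for $n$, it holds for $n+1$.*

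*Proof.* Suppose $x_n\in M(x)$. The term $\|x_n-\theta\|^2$ has zero derivative at $\theta=x_n$, so $x_n\in M(x_1,\dots,x_{n-1})$. By Lemma 3.1, this set lies on a sphere about $x_1$ and is therefore null. By Fubini's theorem and symmetry in the indices, almost surely no data point is a mean.

Thus the finitely many type events cover $\mathbb R^{nk}$ up to a null set, and Theorem 4.4 gives the equivalence. Appending a vertex of $B^\Delta$ to an admissible list keeps it admissible. ∎

The least such $n$ is the *sample threshold* $N(B)$. It is shown in [9] that $3\le N(B)\le k+1$. We improve the upper bound. As in [9, §6.1], the construction uses the fact that the edges at any vertex of a polytope span its affine hull [10, Lemma 3.6].

**Proposition 5.2.** *Every polytope norm on $\mathbb R^k$ satisfies $3\le N(B)\le\max\{k,3\}$.*

*Proof.* Suppose $G_1,G_2$ is admissible. By (R2), $d_1g_1+d_2g_2=0$ for some $d_i>0$ and $g_i\in\operatorname{relint}G_i$. Both $g_i$ lie on the boundary of the symmetric polytope $B^\Delta$, so $g_2=-g_1$ and $G_2=-G_1$. Independence then forces $L_1=L_2=\{0\}$. So $P$ is a segment, which is impossible as $k\ge2$.

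For the upper bound, take a $(k-2)$-dimensional face $R$ of $B^\Delta$. It is the intersection of two facets $H$ and $H'$, polar to vertices $u$ and $u'$ of $B$. Choose affinely independent vertices $v_1,\dots,v_{k-1}$ of $R$. They are linearly independent because $0\notin\operatorname{aff}R$. Choose an edge $E=[v_1,w]$ of $H$ and an edge $E'=[v_{k-1},w']$ of $H'$ with $w,w'\notin R$. Then
$$u\cdot w=1>u'\cdot w,\qquad u'\cdot w'=1>u\cdot w'.\tag{8}$$
We claim that the following list of $\max\{k,3\}$ faces is admissible:
$$-R,\qquad E,\qquad E',\qquad\{v_j\}\ \ (1<j<k-1).$$

The map $z\mapsto(u\cdot z,\,u'\cdot z)$ vanishes on the linear space parallel to $R$. By (8), it sends $w-v_1$ and $w'-v_{k-1}$ to non-zero vectors on different coordinate axes. Hence the spaces $L_i$ are independent.

Now let $c$ be non-positive on $P$. Since $P$ contains every $\pm v_j$, the vector $c$ is orthogonal to every $v_j$, so it is a multiple of $u-u'$. By (8), $u-u'$ is positive at $w\in P$ and negative at $w'\in P$. Therefore $c=0$, and $0$ is an interior point of $P$. ∎

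The upper bound is attained in every dimension. For $k=2$ the two bounds coincide. For $k\ge3$, the count in [9, §6.2] shows that the $\ell_\infty$ norm needs $k$ points. Indeed, an admissible list must cover all $2k$ vertices of the cross-polytope, whose proper faces are simplices, so $2k\le\sum_i(\dim G_i+1)\le k+n$.

## 6 Discussion

We have proved the theorem of [9] directly in the sample space. The statement, the two events and the dimension formulas for $U$ and $M(x)$ are due to [9]. That paper also proves the lifted form of $U\subseteq\operatorname{cl}V$ by interpolating between subgradients. What is new is the exact description of $U$ through Lemma 3.2, the computation of $V^\perp$ in Lemma 4.7, and the upper bound in Proposition 5.2.

**Nondegeneracy.** That $U\setminus V$ is null is an instance of generic strict complementarity. Drusvyatskiy and Lewis [2] prove a general result of this kind for linear perturbations of convex functions, using geometric measure theory. Here it follows from the inclusion $U+V\subseteq V$. The sum of squares in Lemma 4.7 is akin to the usual proof that a Karush–Kuhn–Tucker matrix is nonsingular [5, Lemma 16.1].

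**Asymmetric Distances.** Sections 3 and 4 never use $B=-B$. Theorem 4.4 therefore holds for the gauge of any polytope with the origin in its interior, as anticipated in [9, §8.2]. Proposition 5.2 does use symmetry.
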